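# Determining the $\gamma\gamma\to J/\psi J/\psi$ amplitudes and the quantum numbers of $X(6900)$ in ultra-peripheral heavy ion collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon-photon fusion in ultra-peripheral collisions has been proposed as a test of four spin-parity hypotheses for $X(6900)$, each with a fixed vertex. We treat arbitrary spin and couplings, together with a coherent continuum. The transverse momentum and azimuthal distributions of the resonance depend only on its parity and helicity-two fraction, so they cannot separate $0^{-+}$ from $2^{-+}$. The four-lepton distribution, however, is a complete experiment. Under explicit non-degeneracy conditions it gives all twelve amplitudes of $\gamma\gamma\to J/\psi J/\psi$, up to one phase and complex conjugation, without knowledge of the impact parameter. It fixes $J^P$ of an isolated resonance for every choice of couplings. It also does so on top of an unknown analytic continuum, apart from exceptional cases that we specify.

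## I. Introduction

The $X(6900)$ was found by LHCb in the $J/\psi$-pair spectrum [1] and confirmed by ATLAS and CMS [2,3]. CMS now describes this spectrum by three interfering states, and its angular analysis favors $J^{PC}=2^{++}$ [4]. That analysis assumes common quantum numbers for the three states and represents $2^{++}$ by one coupling model. It disfavors the closest $0^{++}$ model by 2.2 standard deviations and leaves $J\ge3$ open. The model-independent method of Ref. [5], which extends the $\phi\phi$ parity test [6], assigns a single resonance to one of four groups of $J^P$. Each group contains infinitely many spins.

Ultra-peripheral collisions (UPC) supply a known initial state of two linearly polarized photons [7,8], whose polarization has been observed in dilepton production [9]. Niu, Wang, Wang and Yang [10] proposed to separate $0^{\pm+}$ and $2^{\pm+}$ through the transverse momentum of $X(6900)$ and its azimuth relative to the impact parameter. More recently, the $\cos2\phi$ and $\cos4\phi$ asymmetries of the $J/\psi J/\psi$ continuum were calculated, summed over the meson polarizations [11]. Such asymmetries give a relative phase in $\gamma\gamma\to\pi\pi$ [12]. Resonant and continuum rates were compared in Ref. [13]. To our knowledge, it has not been established whether UPC data determine the $J/\psi J/\psi$ amplitudes, or $J^P$ when the couplings and the continuum are unknown.

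In this work we answer both questions. We use the notion of a complete experiment [14], the analysis of ambiguities through complex zeros [15], and conjugate phase retrieval [16]. The closest uniqueness study with polarized photons concerns photoproduction of two spinless mesons [17]. Section II gives the framework, Sec. III the results and their proofs, and Sec. IV a summary.

## II. Framework

The nuclei are classical sources with Lorentz factor $\gamma$ and impact parameter $\mathbf b$. We work at leading power in the photon transverse momenta and neglect lepton masses, the $J/\psi$ width and radiative corrections. The charge density may be any spherical, non-negative function that falls at least exponentially. Its form factor obeys $F(0)=1$. The probability of no hadronic interaction may be any function with $0\le w(b)\le1$ and $w(b)\to1$ at large $b$.

The pair has mass $\sqrt s$, rapidity $y$ and transverse momentum $\mathbf P_\perp=\mathbf k_1+\mathbf k_2$. Each photon is polarized along its transverse momentum $\mathbf k_a$, whose azimuth from $\mathbf P_\perp$ is $\alpha_a$. Up to a common factor, the two-photon state is described by [7,8]

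$$
\Phi_X(\mathbf b,\mathbf P_\perp)=\int\frac{d^2\mathbf k_1}{(2\pi)^2}\,e^{-i\mathbf b\cdot\mathbf k_1}\,\chi_X\prod_{a=1,2}\frac{k_aF(k_a^2+\mu_a^2)}{k_a^2+\mu_a^2},\qquad \mu_{1,2}=\frac{\sqrt s\,e^{\pm y}}{2\gamma},\tag{1}
$$

where

$$
\chi_S=\cos(\alpha_2-\alpha_1),\quad \chi_A=\sin(\alpha_2-\alpha_1),\quad \chi_C=\cos(\alpha_1+\alpha_2),\quad \chi_D=\sin(\alpha_1+\alpha_2).
$$

In the pair rest frame, one $J/\psi$ moves at polar angle $\Theta$ to the beam and at azimuth $\phi$ from $\mathbf P_\perp$. Let $\mathbf e_3$ be its direction, $\mathbf e_2$ the normal to the scattering plane, and $\mathbf e_1=\mathbf e_2\times\mathbf e_3$. The two meson rest frames are reached by boosts along $\mathbf e_3$, and both use these axes.

Take real photon polarizations $E,E'$, with the $y$ axis along $\mathbf e_2$, and real meson polarizations $u,v$. The general amplitude is

$$
T=T_S(E_xE'_x+E_yE'_y)+T_A(E_xE'_y-E_yE'_x)+T_C(E_xE'_x-E_yE'_y)+T_D(E_xE'_y+E_yE'_x),\tag{2}
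$$

where $T_X=T_{X,ij}(s,\Theta)\,u_iv_j$.

Space inversion followed by exchange of the identical particles gives $T(E,E',u,v)=T(E',E,v,u)$. Hence $T_A$ is an antisymmetric matrix and the other three are symmetric. Reflection in the scattering plane restricts $T_S,T_C$ to the entries $\mathcal E=\{11,22,33,13\}$ and $T_A,T_D$ to $\mathcal O=\{12,23\}$. Twelve complex amplitudes remain. They form three sectors, whose partial waves follow from Yang's selection rules [18]:

| Sector | Matrices | Amplitudes | $J_z$ | Allowed $J^P$ |
|---|---|---|---|---|
| $S$ | $T_S$ | 4 | $0$ | $0^+,2^+,4^+,\dots$ |
| $A$ | $T_A$ | 2 | $0$ | $0^-,2^-,4^-,\dots$ |
| $H$ | $T_C,T_D$ | 6 | $\pm2$ | $2^+,3^+,4^+,\dots$ |

In a wave of spin $J$, each helicity amplitude is a constant times the Wigner function $d^J_{m\lambda}(\Theta)$ [19]. Here $m=0$ in sectors $S$ and $A$, $m=2$ suffices for $H$, and $\lambda$ is the total meson spin along $\mathbf e_3$. The expression of $d^J_{m\lambda}$ through Jacobi polynomials shows that all its zeros are real and that exactly $J-\max(|m|,|\lambda|)$ of them lie in $(0,\pi)$. Conjugating the Cartesian entries of a wave gives a wave of the same $J^P$, because rotations act on them by real matrices.

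The nuclear amplitude is

$$
\mathcal M=T_S\Phi_S+T_A\Phi_A+T_C(\Phi_C\cos2\phi+\Phi_D\sin2\phi)+T_D(\Phi_D\cos2\phi-\Phi_C\sin2\phi).\tag{3}
$$

A $J/\psi$ with polarization $\epsilon$ emits a lepton along $\mathbf n$ with density $\frac{3}{8\pi}(1-|\epsilon\cdot\mathbf n|^2)$. Under this density, $\langle 2u^2-5(\mathbf n\cdot u)^2\rangle=|\epsilon\cdot u|^2$. Weighting each event by

$$
[2u^2-5(\mathbf n_1\cdot u)^2]\,[2v^2-5(\mathbf n_2\cdot v)^2]\tag{4}
$$

therefore measures $I(u,v)=\int d^2\mathbf b\,w(b)|\mathcal M(u,v)|^2$. Conversely, the four-lepton distribution is the sum of $I$ over two orthonormal $u\perp\mathbf n_1$ and two orthonormal $v\perp\mathbf n_2$. The two contain the same information.

Define $W_{XY}=\int d^2\mathbf b\,w(b)\,\Phi_X\Phi_Y^*$. This matrix is real, since $\Phi_X(-\mathbf b)=\Phi_X(\mathbf b)^*$. Reflection about $\mathbf P_\perp$ removes the entries that connect $\{S,C\}$ with $\{A,D\}$. Write $W_H=W_{CC}+W_{DD}$ and $W_4=W_{CC}-W_{DD}$. Then $I=I_0+\sum_{n=2,4}(I_n^c\cos n\phi+I_n^s\sin n\phi)$, with

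$$
\begin{aligned}
I_0&=W_{SS}|T_S|^2+W_{AA}|T_A|^2+\tfrac12W_H(|T_C|^2+|T_D|^2),\\
I_2^c&=2W_{SC}\,\mathrm{Re}\,T_ST_C^*+2W_{AD}\,\mathrm{Re}\,T_AT_D^*,\\
I_2^s&=-2W_{SC}\,\mathrm{Re}\,T_ST_D^*+2W_{AD}\,\mathrm{Re}\,T_AT_C^*,\\
I_4^c&=\tfrac12W_4(|T_C|^2-|T_D|^2),\qquad I_4^s=-W_4\,\mathrm{Re}\,T_CT_D^*.
\end{aligned}\tag{5}
$$

The $W$'s are known QED functions of $P_\perp$, $s$ and $y$. The direction of $\mathbf b$ has been integrated out and need not be measured.

## III. Results and Discussions

We begin with the observables of Ref. [10], for which the decay is summed over.

**Theorem 1.** *For any amplitude,*

$$
\frac{d\sigma}{d^2\mathbf b\,d^2\mathbf P_\perp}\propto w(b)\left[\sigma_S|\Phi_S|^2+\sigma_A|\Phi_A|^2+\sigma_H(|\Phi_C|^2+|\Phi_D|^2)\right],\tag{6}
$$

*where $\sigma_X\ge0$ depends only on sector $X$. At given $s$ and $y$, the shape for a resonance depends only on its parity and its helicity-two fraction.*

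*Proof.* Sum $|\mathcal M|^2$ over the meson polarizations. Matrices supported on $\mathcal E$ are orthogonal to those supported on $\mathcal O$. The remaining interference terms are linear in $\cos2\phi$ and $\sin2\phi$, so they average to zero. The squares of the two brackets in Eq. (3) both average to $\frac12(|\Phi_C|^2+|\Phi_D|^2)$. The last statement follows from the table. ∎

Thus $0^{-+}$ and $2^{-+}$ have identical distributions, as do $0^{++}$ and a helicity-zero $2^{++}$. Reference [10] found different distributions for the first pair. Its $2^{-+}$ vertex, $\Gamma_{\mu\nu}\propto\epsilon_{\mu\lambda\alpha\beta}k_1^\alpha k_2^\beta\epsilon^\lambda{}_\nu$, is not Bose symmetric, and $k_2^\nu\Gamma_{\mu\nu}\ne0$ for tensor helicity $\pm1$. The spin must therefore be obtained from Eq. (5). We first show that its coefficients do not vanish.

**Lemma 1.** *Fix $y\neq0$. Outside a discrete set of $s$, the functions $W_{SS},W_{AA},W_4,W_{SC},W_{AD}$ are nonzero at all but isolated values of $P_\perp$. For the first four, $y=0$ is also allowed.*

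*Proof.* The products $k_1k_2\chi_X$ are polynomials in the momentum components, and $F(q^2)$ is bounded and holomorphic in a strip around real $q$. The integrand of Eq. (1), without its phase factor, is therefore an analytic function of $(P_\perp,\sqrt s)$ with values in $L^2(d^2\mathbf k_1)$. By Plancherel's theorem, $W_{XY}=\int d^2\mathbf b\, w\,\Phi_X(\mathbf b)\Phi_Y(-\mathbf b)$ is real analytic for $P_\perp,s>0$. It suffices to show that none of the five functions vanishes identically.

Scale $(P_\perp,\sqrt s)$ by $\varepsilon$, the $\mathbf k_a$ by $\varepsilon$, and $\mathbf b$ by $1/\varepsilon$. Since $|F|\le1$ and $w\le1$, dominated convergence gives, as $\varepsilon\to0$,

$$
\varepsilon^2W_{XY}\to W^0_{XY}=\int\frac{d^2\mathbf k_1}{(2\pi)^2}\,\chi_X\chi_Y\prod_a\frac{k_a^2}{(k_a^2+\mu_a^2)^2}.
$$

Clearly $W^0_{SS},W^0_{AA}>0$. For the others, use

$$
\chi_C^2-\chi_D^2=\cos2(\alpha_1+\alpha_2),\qquad 2\chi_S\chi_C,\ 2\chi_A\chi_D=\cos2\alpha_1\pm\cos2\alpha_2 .
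$$

The Fourier transform of $k_ik_j/(k^2+\mu^2)^2$ is $[\delta_{ij}K_0(x)-xK_1(x)\hat r_i\hat r_j]/4\pi$, with $x=\mu r$. Put $\nu_2=xK_1/2$ and $\nu_0=K_0-\nu_2$. The convolution theorem gives

$$
\begin{aligned}
W_4^0&=\frac1{2\pi}\int_0^\infty r\,dr\,J_4(P_\perp r)\,\nu_2(\mu_1r)\nu_2(\mu_2r),\\
W^0_{SC},\,W^0_{AD}&=\frac1{4\pi}\int_0^\infty r\,dr\,J_2(P_\perp r)\left[\nu_2(\mu_1r)\nu_0(\mu_2r)\pm\nu_0(\mu_1r)\nu_2(\mu_2r)\right].
\end{aligned}\tag{7}
$$

As $r\to0$, $\nu_2\to\frac12$ and $\nu_0=-\ln(\mu r)+\text{const}+o(1)$. The three transformed functions tend to $\frac14$, $+\infty$ and $\frac12\ln(\mu_1/\mu_2)=y$, respectively. The Hankel transform is injective, so none of the results vanishes identically. ∎

We can now invert Eq. (5).

**Theorem 2.** *Fix $s$, $\Theta$, $y$ and $P_\perp$, with $W_{SS},W_{AA},W_4\ne0$.*

*(a) For every amplitude, the four-lepton distribution determines each sector up to a phase and complex conjugation.*

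*(b) Suppose also that $W_{SC},W_{AD}\neq0$ and that $\mathrm{Im}(T_{C,ij}^*T_{D,kl})\ne0$ for some entries. Then it determines all twelve amplitudes up to one common phase and simultaneous conjugation.*

The two operations in (b) leave Eq. (5) unchanged, so (b) is optimal.

*Proof.* Let $U,V$ be complex symmetric matrices. Write

$$
\mathrm{Re}[U(u,v)V(u,v)^*]=Q_{ik,jl}\,u_iu_kv_jv_l,
$$

with $Q$ symmetric within each index pair, and set $G_{ij,kl}=\mathrm{Re}(U_{ij}V^*_{kl}+U_{kl}V^*_{ij})$. Symmetrization gives $4Q_{ik,jl}=G_{ij,kl}+G_{il,kj}$. Combining three such equations yields

$$
G_{ij,kl}=2\,(Q_{ik,jl}+Q_{il,jk}-Q_{ij,kl}).\tag{8}
$$

Leptonic decays see only linear polarizations, but Eq. (8) shows that for symmetric matrices this already gives $G$.

Apply the linear map (8) to $I_4^c$. The matrices $T_C$ and $T_D$ occupy different entries, so the $\mathcal{EE}$ block gives $\mathrm{Re}\,T_{C,ij}T^*_{C,kl}$ and the $\mathcal{OO}$ block gives $\mathrm{Re}\,T_{D,ij}T^*_{D,kl}$. Applied to $I_4^s$, its $\mathcal{EO}$ block gives $\mathrm{Re}\,T_{C,ij}T^*_{D,kl}$.

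Regard the six amplitudes of sector $H$ as vectors in $\mathbb R^2$. We have obtained all their scalar products. A Gram matrix fixes such vectors up to a common element of $O(2)$, which is a phase, possibly combined with conjugation.

Subtract the known contribution of $H$ from $I_0$, and set $u=\mathbf e_2$, $v=v_1\mathbf e_1+v_3\mathbf e_3$. Then $T_S(u,v)=0$, and what remains is

$$
W_{AA}\,|T_{A,21}v_1+T_{A,23}v_3|^2 .
$$

This gives the Gram matrix of sector $A$. Subtracting that sector as well leaves $W_{SS}|T_S(u,v)|^2$, and Eq. (8) gives the Gram matrix of sector $S$. This proves (a).

For (b), fix the phase and conjugation of sector $H$. In $I_2^c$ and $I_2^s$, the terms containing $T_S$ are even under $u\leftrightarrow v$ and those containing $T_A$ are odd. All four interference terms are thus measured separately. For $X=S,A$, expanding the real parts gives the identity

$$
T_X=\frac{T_D\,\mathrm{Re}(T_XT_C^*)-T_C\,\mathrm{Re}(T_XT_D^*)}{i\,\mathrm{Im}(T_C^*T_D)},\tag{9}
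$$

with all forms evaluated at $(u,v)$. By Eq. (8) and the hypothesis, the denominator is not the zero polynomial. Equation (9) then gives $T_X$ on an open set of $(u,v)$, which fixes the matrix. ∎

Photon polarization is essential here. Unpolarized photons give only a form like $I_0$, which is even under reflection and under $u\leftrightarrow v$. It contains $10+3=13$ real numbers, while the amplitudes have 23 apart from the phase.

The phase in Theorem 2 may still depend on $s$ and $\Theta$. Analyticity restricts this dependence. For a holomorphic function write $\bar N(z)=N(z^*)^*$, and call a set self-conjugate if $z\mapsto z^*$ preserves it.

**Lemma 2.** *Let $N\not\equiv0$ and $N'$ be holomorphic vector functions on a connected self-conjugate domain in $\mathbb C$ or $\mathbb C^2$. Suppose they agree up to a phase and conjugation at each point of a real open set. Suppose also that every point (in $\mathbb C$) or irreducible curve (in $\mathbb C^2$) on which $N$ vanishes is self-conjugate. Then $N'=gN$ or $N'=g\bar N$, where $g$ is holomorphic and has no zeros.*

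*Proof.* The product of any $2\times2$ minor of $(N',N)$ with any $2\times2$ minor of $(N',\bar N)$ vanishes on the real open set, and hence identically. One of the two families of minors must therefore vanish identically. The hypothesis holds equally for $\bar N$, so we may assume $N'=gN$, with $g$ meromorphic and $g\bar g=1$.

If $g$ had a pole on a point or irreducible curve $Z$, then $N=N'/g$ would vanish there, so $Z=Z^*$. But $g\bar g=1$ implies $\mathrm{ord}_Z\,g=-\mathrm{ord}_{Z^*}\,g$, and the order would be zero. Thus $g$ is holomorphic, and so is $1/g=\bar g$. ∎

**Corollary 1.** *At fixed $s$, let the conditions of Theorem 2(b) hold at some $\Theta$, and let the twelve amplitudes have no common non-real zero in $\Theta$. Among finite sums of partial waves, with no prescribed cutoff, the solution is unique up to a constant phase and conjugation.*

*Proof.* The conditions hold on an interval of $\Theta$, so Lemma 2 applies. The factor $g$ is a ratio of trigonometric polynomials without zeros or poles, so $g=e^{i\alpha+in\Theta}$. Since $m$ is even, each Cartesian entry has a fixed parity under $\Theta\to-\Theta$: it is odd for 13 and 23, and even otherwise. Hence $g$ is even and $n=0$. ∎

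A Barrelet ambiguity [15] would thus require a zero shared by all twelve amplitudes.

We now allow infinitely many partial waves and turn to the resonance. Write

$$
T(s,\Theta)=\frac{R(\Theta)}{s-s_0}+B(s,\Theta),\qquad s_0=M^2-iM\Gamma,\quad\Gamma>0,\tag{10}
$$

where $R$ is a nonzero $J^P$ wave. The only assumption on $B$ is holomorphy on $\mathcal D\times\{|\mathrm{Im}\,\Theta|<\delta\}$ for some $\delta>0$. Here $\mathcal D$ is a connected self-conjugate domain containing $s_0$ and an interval of physical $s$. It can be chosen to avoid thresholds, other poles and their mirror images. Thus $B$ includes the continuum and the neighboring resonances, whatever their quantum numbers.

**Theorem 3.** *Let $T'$ also have the form (10), with the same $s_0$ and a residue $R'$ of spin-parity $J'^{P'}$. Suppose $T$ and $T'$ give the same four-lepton distribution on an interval of $s$ and $P_\perp$, at one rapidity. Restrict all amplitudes to a sector in which $R\neq0$, and define*

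$$
N=(s-s_0)T,\qquad Y(\Theta)=N(s_0^*,\Theta)=R(\Theta)+2iM\Gamma\,B(s_0^*,\Theta).\tag{11}
$$

*(a) If $Y\not\equiv0$, then $P'=P$.*

*(b) If $Y\not\equiv0$ and $R$ contains two linearly independent Wigner functions, then $J'=J$, unless $Y$ is a single spin-$J'$ wave times a scalar function $f(\Theta)$.*

*(c) For any $R$, suppose that every irreducible curve on which $N$ vanishes is self-conjugate. Then $P'=P$. Moreover $J'=J$, unless $Y$ has the form in (b) with $f$ regular and nonzero for real $\Theta$.*

*Proof.* By Lemma 1 and Theorem 2(a), the two Gram matrices in the sector agree on a real open set of $(s,\Theta)$. Multiply them by $(s-s_0)(s-s_0^*)$ and contract them with an auxiliary vector $\xi$. Analytic continuation gives

$$
(N\cdot\xi)(\bar N\cdot\xi)=(N'\cdot\xi)(\bar N'\cdot\xi)
$$

throughout the domain. At $s=s_0$ this reads

$$
(R\cdot\xi)(\bar Y\cdot\xi)=(R'\cdot\xi)(\bar Y'\cdot\xi).\tag{12}
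$$

If $Y\not\equiv0$, the left side is nonzero, so $R'\ne0$ in this sector. Each sector has a definite parity, which proves (a).

For (b), both sides of Eq. (12) are products of linear forms in $\xi$ over the field of meromorphic functions of $\Theta$. Unique factorization gives $R'=h\bar Y$ or $R'=hR$, with $h\not\equiv0$. The first case is the stated exception.

In the second case, let $d_1,d_2$ be independent Wigner functions in $R$. Each solves

$$
\ddot d+\cot\Theta\,\dot d+\left[J(J+1)-\frac{m^2+\lambda^2-2m\lambda\cos\Theta}{\sin^2\Theta}\right]d=0
$$

with its own $\lambda$, where a dot denotes $\partial_\Theta$. The function $hd_a$ solves the same equation with $J'$ in place of $J$. Subtracting gives

$$
\ddot h+\left(\cot\Theta+2\dot d_a/d_a\right)\dot h+\left[J'(J'+1)-J(J+1)\right]h=0,\qquad a=1,2.
$$

The difference of these two equations is $\dot h\,(\dot d_1/d_1-\dot d_2/d_2)=0$. Independence forces $\dot h=0$, and then $J'=J$.

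For (c), the line $s=s_0^*$ is not self-conjugate, so $Y\not\equiv0$ and (a) applies. Lemma 2, evaluated at $s=s_0$, gives $R'=h\bar Y$ or $R'=hR$, now with $h$ regular and nonzero. The first case is the exception. In the second, some $d^J_{m\lambda}$ and $d^{J'}_{m\lambda}$ have the same number of zeros in $(0,\pi)$, so $J'=J$. ∎

**Corollary 2.** *Suppose that one sector containing the resonance has only the spin-$J$ wave, with any line shape such that $Y\not\equiv0$. Then $J^P$ is unique. In particular, an isolated resonance, for which $Y=R$, is identified for every spin and all couplings.*

*Proof.* Each helicity amplitude of $N$ is a function of $s$ times $d^J_{m\lambda}(\Theta)$. The zero curves of $N$ are therefore lines of constant real $\Theta$, or lines $s=s_1$ with $s_1\neq s_0,s_0^*$. Remove the discrete set of non-real $s_1$ and their conjugates from $\mathcal D$, and apply Theorem 3(c). Since $Y$ is a spin-$J$ wave, counting zeros excludes the exception. ∎

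The exceptions in Theorem 3 are very restrictive. Wigner functions are real, so all the conditions on $Y$ are met as soon as one relative phase between its helicity amplitudes varies with $\Theta$, modulo $\pi$. The parity condition is met as soon as $B(s_0^*,\Theta)$ contains any other partial wave in the sector.

The conditions on $Y$ cannot simply be dropped. For any two waves $R$ and $R'$, consider

$$
T=\frac{R}{s-s_0}+\frac{R-\bar R'}{s_0-s_0^*},\qquad T'=\frac{R'}{s-s_0}+\frac{R'-\bar R}{s_0-s_0^*}.\tag{13}
$$

These satisfy $T'=\bar T\,(s-s_0^*)/(s-s_0)$ and so give identical data. Here $Y=\bar R'$, which is the exceptional case. Equation (13) extends the twofold ambiguity of interfering Breit–Wigner amplitudes [20] to one that changes $J^P$.

As an example, take a $2^{++}$ state produced with helicity two and decaying in an $S$ wave. With the $x$ axis now along $\mathbf P_\perp$,

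$$
\mathcal M\propto\Phi_C(u_xv_x-u_yv_y)+\Phi_D(u_xv_y+u_yv_x).
$$

The $J/\psi$ direction is isotropic, as for spin zero, and the polarization-summed $\cos2\phi$ and $\cos4\phi$ asymmetries vanish. The leptons still carry the information. Replacing $u_iu_k$ by $\delta_{ik}-n_{1i}n_{1k}$ in $I$, and likewise for $v$, gives

$$
d\sigma\propto W_H(1+\cos^2\vartheta_1)(1+\cos^2\vartheta_2)+W_4\sin^2\vartheta_1\sin^2\vartheta_2\cos2(\varphi_1+\varphi_2).\tag{14}
$$

The rest-frame lepton angles $\vartheta_a$ and $\varphi_a$ are measured from the beam and from $\mathbf P_\perp$. It follows that $\langle\cos2(\varphi_1+\varphi_2)\rangle=W_4/8W_H$. This residue contains all five functions $d^2_{2\lambda}$, so Theorem 3(b) applies when a continuum is added. Sector $H$ comes from the fourth harmonic alone, where the nuclear model enters only through the overall factor $W_4$.

These theorems concern exact distributions and are not a sensitivity forecast. The Gram matrices are averages of bounded event weights, so their statistical errors fall as the inverse square root of the sample size. The continuation to $s_0$, however, needs a parametrization in practice, and we prove no stability bound for it. The cross section of $2.7\,\mu\mathrm b$ predicted in Ref. [13] corresponds to about $400\,\mathrm{Br}(X\to J/\psi J/\psi)$ four-lepton events in $10\,\mathrm{nb}^{-1}$ of Pb–Pb collisions, before acceptance. A full reconstruction will require much larger samples.

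## IV. Summary

The production distributions of $X(6900)$ in UPC are sensitive only to its parity and helicity-two fraction. Correlating the four leptons with the pair transverse momentum gives much more. An explicit inversion determines each of three sectors of $\gamma\gamma\to J/\psi J/\psi$ up to a phase and conjugation, for every amplitude. Under the condition of Theorem 2(b), it determines all twelve amplitudes together.

As a consequence, $J^P$ of an isolated resonance is unique for every spin and all couplings. Outside the cases specified in Theorem 3, it remains unique in the presence of an unknown coherent continuum and of other resonances. The method uses no benchmark vertex, covers $J\ge3$, and applies separately to each peak in the $J/\psi J/\psi$ spectrum.
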